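\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\cH{\mathcal H}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\End{\mathrm{End}}
\newcommand\AI{\textup{(AI)}}

\title{$p$-adic heights and rational points in $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the points of ordinary abelian varieties, and of curves with ordinary Jacobian, over $\Z_p$-extensions of number fields. We assume an algebraic independence hypothesis for local $p$-adic heights, analogous to the algebraic independence of $p$-adic logarithms. Under it we prove that almost every character occurring in a Mordell--Weil group over a $\Z_p^d$-extension is conjugate self-dual. We deduce Mazur's finite generation conjecture at ordinary primes, the corresponding Mordell conjecture over every $\Z_p$-extension which is not anticyclotomic, and Schneider's conjecture up to a finite-dimensional defect. These deductions use neither automorphy nor finiteness of Tate--Shafarevich groups. The hypothesis itself is not proved.
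\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mordell--Weil groups in towers}

The Chabauty--Kim method derives Diophantine finiteness from the comparison of global and local Galois cohomology. Betts and Dogra \cite{BD} determined its local terms away from $p$, among them the local heights of quadratic Chabauty. Zehavi \cite{Ze} has since shown that the method proves the Mordell conjecture over $\Q$.

This paper concerns a finiteness problem which Faltings's theorem leaves open. Mazur \cite{Ma72} conjectured that an abelian variety over a number field, ordinary above $p$, has a finitely generated group of points over the cyclotomic $\Z_p$-extension. This would imply that a curve of genus at least $2$ with ordinary Jacobian has finitely many points over that field. For modular abelian varieties over $\Q$ the conjecture follows from work of Kato and Rohrlich \cite{Ka,Ro}, which depends on Euler systems and $L$-functions.

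We fall short of an unconditional proof. What we prove is that this conjecture, and a more precise one for all $\Z_p^d$-extensions, follow from one transcendence hypothesis on the local height at $p$.

By restriction of scalars it suffices to consider an abelian variety $A/\Q$. We fix a polarisation defined over $\Q$, and a prime $p$ at which $A$ has potentially good ordinary reduction. Put
\[
M=A(\Qb)\otimes\Q,\qquad D=\End(A_{\Qb})\otimes\Q,
\]
and write $\dagger$ for the Rosati involution on $D$.

\begin{definition}\label{def:H}
Let $\cH$ be the quotient of $\mathrm{Sym}^2_\Q M$ by the span of the elements $(\alpha P)\cdot Q-P\cdot(\alpha^\dagger Q)$, for $P,Q\in M$ and $\alpha\in D$.
\end{definition}

The canonical local height of Mazur and Tate, recalled in \S\ref{ss:local}, defines a $\Q$-linear map
\[
\lambda\colon\cH\longrightarrow\Qb_p/\log(\Qb^\times).
\]
Let $\cF\subseteq\Qb_p$ be the field generated over $\Qb$ by $\log(\Qb^\times)$.

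\begin{definition}\label{def:AI}
The pair $(A,p)$ satisfies \AI{} if there is an integer $t$ such that, for all $m$ and all linearly independent $z_1,\dots,z_m\in\cH$,
\[
\mathrm{trdeg}_\cF\,\cF(\lambda(z_1),\dots,\lambda(z_m))\geq m-t.
\]
\end{definition}

\begin{example}
Let $A$ be an elliptic curve and $P$ an algebraic point near the origin, with elliptic logarithm $u$. Up to a non-zero rational factor, $\lambda(P\cdot P)$ is the class of $\log\sigma(u)+cu^2$. Here $\sigma$ is the Weierstrass series and $c$ is a constant depending only on $A$ and $p$. So \AI{} is an elliptic analogue of the algebraic independence of $p$-adic logarithms, in which $t$ allows for constants such as $c$.
\end{example}

A proof of the algebraic independence of $p$-adic logarithms of algebraic numbers has recently been announced \cite{OAI}. That statement concerns $\mathbb G_m$ and does not contain \AI.

Now let $K/\Q$ be a totally imaginary finite Galois extension over which all endomorphisms of $A$ are defined and $A$ has good reduction above $p$. Let $\Gamma\simeq\Z_p^d$ be the Galois group of the compositum of all $\Z_p$-extensions of $K$. The group $\Delta=\Gal(K|\Q)$ acts on the group $\widehat\Gamma$ of characters $\Gamma\to\Qb^\times$ of finite order. For $\chi\in\widehat\Gamma$, let $M_\chi$ be the subspace of $M\otimes\Qb$ on which $G_K$ acts by $\chi$. It is finite-dimensional by the Mordell--Weil theorem.

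\begin{theorem}\label{thm:main}
Suppose that $(A,p)$ satisfies \AI. Then the following hold for all but finitely many $\chi\in\widehat\Gamma$ with $M_\chi\neq0$.
\begin{enumerate}
\item There is a $\tau\in\Delta$ with $\tau\chi=\chi^{-1}$.
\item If $\chi$ has trivial stabiliser in $\Delta$, then $M_\chi$ is a multiplicity-free $D\otimes\Qb$-module.
\end{enumerate}
\end{theorem}

\subsection{Applications to the conjectures of Mazur and Mordell}

Let $k_\infty/k$ be a $\Z_p$-extension of a number field, cut out by $\rho\colon G_k\to\Z_p$. We call it \emph{anticyclotomic} if some $G_\Q$-conjugate of $\rho$ agrees with $-\rho$ on an open subgroup. The cyclotomic $\Z_p$-extension is not anticyclotomic.

\begin{corollary}\label{cor:mazur}
Let $B/k$ be an abelian variety with good ordinary reduction above $p$, and suppose that $(\mathrm{Res}_{k/\Q}B,p)$ satisfies \AI. Let $k_\infty/k$ be a $\Z_p$-extension which is not anticyclotomic.
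\begin{enumerate}
\item The group $B(k_\infty)$ has finite rank. It is finitely generated if $k_\infty$ is the cyclotomic $\Z_p$-extension.
\item If $B$ is the Jacobian of a smooth projective curve $X$ of genus at least $2$, then $X(k_\infty)$ is finite.
\item If the $p$-primary Tate--Shafarevich group of $B$ is finite over every finite layer, then the $p^\infty$-Selmer group of $B$ over $k_\infty$ is cotorsion over the Iwasawa algebra.
\end{enumerate}
\end{corollary}

The anticyclotomic case has to be excluded. Heegner points of $p$-power conductor give infinitely many points of $X_0(N)$ over an anticyclotomic $\Z_p$-extension of a ring class field. In that case Theorem~\ref{thm:main} bounds the growth of the rank instead. For elliptic curves without complex multiplication, the next statement gives the upper bound on Mordell--Weil ranks predicted by the growth number conjecture \cite{Ma83}.

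\begin{corollary}\label{cor:growth}
Suppose that $D=\Q$, that $A$ has good ordinary reduction at $p$, and that $(A,p)$ satisfies \AI. Let $K$ be imaginary quadratic, and let $K_n$ be the subfield of its $\Z_p^2$-extension with Galois group $(\Z/p^n)^2$. Then
\[
\mathrm{rank}\,A(K_n)\leq p^n+O(1),
\]
whatever the dimension of $A$.
\end{corollary}

\subsection{Non-degeneracy of heights}

Schneider \cite{Sc} conjectured that the cyclotomic $p$-adic height pairing is non-degenerate over every number field. Under \AI, all of its failures lie in one finite-dimensional space.

\begin{theorem}\label{thm:radical}
If $(A,p)$ satisfies \AI, then the radical of the normalised cyclotomic height pairing on $A(\Qb)\otimes\Q_p$ is finite-dimensional.
\end{theorem}

\begin{remark}
Two ideas below are classical. The orthogonality of universal norms for $p$-adic heights goes back to Schneider and Perrin-Riou \cite{Sc,PR}. The use of transcendence to prove non-vanishing of such heights is due to Bertrand \cite{Be}, for elliptic curves with complex multiplication. The usual passage from non-degeneracy to Mazur's conjecture takes place at the bottom of the tower and needs finiteness of the Tate--Shafarevich group. We work at characters of large order, where the height vanishes on the entire Selmer group. We then determine when this vanishing can be a formal identity in $\cH$, which is what singles out the conjugate self-dual characters.
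\end{remark}

\subsection{Overview of proofs and sections}

Section~\ref{s:heights} expresses the height attached to any $\Z_p$-extension in terms of $\lambda$. Section~\ref{s:vanishing} shows that every infinite set of characters has an infinite subset on which one fixed height vanishes. Neither section uses \AI. In Section~\ref{s:proof}, the hypothesis turns these vanishing statements into identities in $\cH$, and we evaluate the identities with the N\'eron--Tate pairing. The corollaries are deduced in Section~\ref{s:applications}.

\subsection*{Notation and conventions}

We fix embeddings of $\Qb$ in $\Qb_p$ and in $\C$, and normalise the $p$-adic logarithm by $\log p=0$. Galois groups act on $M\otimes\Qb$ and $\cH\otimes\Qb$ through the first factor. If $\psi$ is a homomorphism from $G_K$ to an abelian group and $\tau\in\Delta$ has lift $g\in G_\Q$, then $(\tau\psi)(x)=\psi(g^{-1}xg)$. Thus $gM_\chi=M_{\tau\chi}$.

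\section{Local and global heights}\label{s:heights}

In this section we recall the construction of Mazur and Tate \cite[\S\S1,3]{MT}, and compute global heights modulo logarithms of algebraic numbers.

\subsection{The local height at $p$}\label{ss:local}

Let $\cP$ be the biextension of $A\times A$ by $\mathbb G_m$ obtained from the Poincar\'e biextension and the polarisation. Over the integers of a $p$-adic field of good reduction, the formal group $\widehat A$ is of multiplicative type. Consequently the formal completion of $\cP$ has a unique trivialisation $s$ as a biextension. The function $\log\circ s$ extends uniquely to a function
\[
\widetilde\lambda\colon\cP(\Qb_p)\to\Qb_p
\]
which is additive for both partial group laws and satisfies $\widetilde\lambda(ax)=\log a+\widetilde\lambda(x)$ for $a\in\Qb_p^\times$.

Given $P,Q\in A(\Qb)$, choose $x\in\cP(\Qb)$ above $(P,Q)$. The class of $\widetilde\lambda(x)$ in the $\Q$-vector space $\Qb_p/\log(\Qb^\times)$ is independent of $x$ and is biadditive in $(P,Q)$.

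The symmetry of $\cP$ is defined over $\Qb$. So is the isomorphism $(\alpha\times1)^*\cP\simeq(1\times\alpha^\dagger)^*\cP$, whenever $\alpha$ and $\alpha^\dagger$ are endomorphisms. Both respect $s$, by its uniqueness. The pairing therefore factors through $\cH$, and this defines $\lambda$.

\subsection{Global heights}

Let $\rho\colon\Gamma\to\Q_p$ be a continuous homomorphism, viewed as an id\`ele class character of $K$. Its restriction to $(\mathcal O_K\otimes\Z_p)^\times$ can be written uniquely as
\[
u\longmapsto\sum_{\tau\in\Delta}c_\tau\log(\tau u),
\]
where $\Delta$ is identified with the set of embeddings $K\to\Qb_p$. Put $c(\rho)=c_1$. Then $c$ is linear in $\rho$ and $c_\tau=c(\tau\rho)$. If $\rho\neq0$ then some $c_\tau$ is non-zero, since the class group is finite. Write $\cF_\rho=\cF(c_\tau:\tau\in\Delta)$.

For $L/K$ finite, let $h_{\rho,L}\colon A(L)\times A(L)\to\Q_p$ be the canonical height attached to $\rho\circ N_{L/K}$. The pairings $[L:K]^{-1}h_{\rho,L}$ are compatible as $L$ varies. They define a $G_K$-invariant pairing $h_\rho$ on $M$, which we extend bilinearly to $M\otimes\Qb_p$.

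\begin{lemma}\label{lem:formula}
For $P,Q\in A(L)\otimes\Qb$ we have
\[
h_{\rho,L}(P,Q)\equiv\sum_{\tau\colon L\to\Qb}c_{\tau|_K}\,\lambda(\tau P\cdot\tau Q)\pmod{\cF_\rho}.
\]
\end{lemma}

\begin{proof}
We may assume $P,Q\in A(L)$. Choose $x\in\cP(L)$ above $(P,Q)$. At a finite place $w$, the local component of $\rho\circ N_{L/K}$ is
\[
\rho_w=\sum_{\tau\mid w}c_{\tau|_K}\log\circ\,\tau+e_w\,\mathrm{ord}_w
\]
for some constant $e_w$. The sum runs over the embeddings into $\Qb_p$ inducing $w$, and is empty if $w\nmid p$.

The height is the sum over $w$ of the values at $x$ of the canonical $\rho_w$-splittings of $\cP$. These splittings depend linearly on $\rho_w$. The one attached to $\mathrm{ord}_w$ is N\'eron's, which takes a rational value $r_w(x)$, zero for almost all $w$. Hence
\[
h_{\rho,L}(P,Q)=\sum_\tau c_{\tau|_K}\widetilde\lambda(\tau x)+\sum_we_wr_w(x).
\]

It remains to see that $e_w\in\cF_\rho$. Let $a\in L^\times$ generate a positive power of the prime $w$. An id\`ele class character vanishes on $a$, so
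\[
e_w\,\mathrm{ord}_w(a)=-\sum_\tau c_{\tau|_K}\log(\tau a)\in\cF_\rho.\qedhere
\]
\end{proof}

\section{Vanishing of heights along families of characters}\label{s:vanishing}

In this section we show that a Mordell--Weil class at a sufficiently general member of a family of characters deforms along the family. This forces its height to vanish.

\subsection{Preliminaries}

A \emph{flat} of dimension $r$ in $\widehat\Gamma$ is a coset $\chi_0\widehat{\Gamma'}$, where $\Gamma'\simeq\Z_p^r$ is a quotient of $\Gamma$.

\begin{theorem*}[Monsky {\cite[\S2]{Mo}}]
Let $\Gamma'\simeq\Z_p^r$, let $\mathcal O$ be the ring of integers of a finite extension of $\Q_p$, and let $0\neq f\in\mathcal O[[\Gamma']]$. Then the characters in $\widehat{\Gamma'}$ at which $f$ vanishes lie in finitely many flats of dimension less than $r$.
\end{theorem*}

Monsky takes $\mathcal O=\Z_p$, and the general case follows by taking the norm of $f$.

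Let $T=T_pA$ and $V=T\otimes\Q_p$. For a place $v\mid p$, write $T_v^-$ and $V_v^-$ for their unramified quotients. Let $S$ be a finite set of places containing the archimedean places, those above $p$ and those of bad reduction. We use the following consequence of the description of the height by a Bockstein map.

\begin{theorem*}[{\cite[\S\S11.1,11.3]{Ne}; see also \cite{Sc,PR}}]
Let $L/K$ and $E/\Q_p$ be finite extensions, with $L/K$ unramified outside $S$, and let $P\in A(L)\otimes E$. Let $E_\rho$ be the ring $E[\epsilon]/(\epsilon^2)$, on which $g\in G_L$ acts by $1-\epsilon\rho(g)$. Suppose that the Kummer class of $P$ lifts to a class in $H^1(G_{L,S},V\otimes E_\rho)$ which maps to zero in $H^1(L_w,V_w^-\otimes E_\rho)$ for every $w\mid p$. Then $h_{\rho,L}(P,Q)=0$ for all $Q\in A(L)$.
\end{theorem*}

No condition is needed at $w\nmid p$, where all the cohomology of $V$ vanishes.

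\subsection{The vanishing statement}

\begin{proposition}\label{prop:vanishing}
Let $\Xi\subseteq\widehat\Gamma$ be infinite. There are an infinite subset $\Xi'\subseteq\Xi$ and a non-zero homomorphism $\rho\colon\Gamma\to\Z_p$ such that, for every $\chi\in\Xi'$:
\begin{enumerate}
\item $h_\rho$ vanishes on $M_\chi\times M_{\chi^{-1}}$; and
\item if $\tau\in\Delta$ and $e\in\{\pm1\}$ satisfy $\tau\chi=\chi^e$, then $\tau\rho=e\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a flat $Z=\chi_0\widehat{\Gamma'}$ of least dimension such that $Z\cap\Xi$ is infinite. Its dimension is positive. Let $\rho$ be any non-zero homomorphism $\Gamma\to\Z_p$ factoring through $\Gamma'$.

Let $\mathcal O=\Z_p[\chi_0]$ and $R=\mathcal O[[\Gamma']]$, and define $\Psi\colon\Gamma\to R^\times$ by $\Psi(\gamma)=\chi_0(\gamma)[\gamma]$. Each $\chi\in Z$ is a specialisation of $\Psi$. By Monsky's theorem and the minimality of $Z$,
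\begin{equation}\label{eq:generic}
\text{a non-zero element of $R$ vanishes at only finitely many $\chi\in Z\cap\Xi$.}
\end{equation}
We show that each of (1) and (2) fails for only finitely many $\chi\in Z\cap\Xi$.

For (2), suppose that $\tau\rho\neq e\rho$, and choose $\gamma\in\Gamma$ at which these homomorphisms differ. Then $(\tau\Psi)(\gamma)$ and $\Psi(\gamma)^e$ are unit multiples of distinct elements of $\Gamma'$, so their difference is non-zero. It vanishes at every $\chi\in Z$ with $\tau\chi=\chi^e$. There are finitely many pairs $(\tau,e)$, so \eqref{eq:generic} gives the claim.

For (1), let $G_K$ act on $R$ through $\Psi^{-1}$, and consider the Selmer complex
\[
C=\mathrm{Cone}\Bigl(R\Gamma(G_{K,S},T\otimes R)\to\bigoplus_{v\mid p}R\Gamma(K_v,T_v^-\otimes R)\Bigr)[-1].
\]
Since $K$ is totally imaginary, $C$ is a perfect complex of $R$-modules whose formation commutes with change of coefficients \cite{Ne}. As $R$ is a noetherian domain, there is a non-zero $f\in R$ such that all cohomology modules of $C[1/f]$ are free. Then $C[1/f]$ is quasi-isomorphic to the direct sum of its shifted cohomology modules.

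Let $\chi\in Z$ satisfy $f(\chi)\neq0$, and let $E/\Q_p$ be a finite extension containing $\mathcal O$ and the values of $\chi$. The character $\chi\cdot(1+\epsilon\rho)$ is the specialisation of $\Psi$ along a homomorphism $R\to E[\epsilon]/(\epsilon^2)$. This homomorphism takes $f$ to a unit. Hence
\[
H^1\bigl(C\otimes^{\mathbf L}_RE[\epsilon]/(\epsilon^2)\bigr)\longrightarrow H^1\bigl(C\otimes^{\mathbf L}_RE\bigr)
\]
is surjective.

Now take $P\in M_\chi$, and enlarge $E$ to contain its coefficients. Its Kummer class lies in $H^1(G_{K,S},V\otimes E(\chi^{-1}))$. The image of this class in $H^1(K_v,V_v^-\otimes E(\chi^{-1}))$ is zero, because every local point has a non-zero multiple in the formal group. So it comes from $H^1(C\otimes_R^{\mathbf L}E)$ and lifts to first order.

Restrict the lift to the field $L$ cut out by $\chi$. The second theorem quoted above shows that $h_{\rho,L}(P,\cdot)$ vanishes on $A(L)\otimes\Qb$, which contains $M_{\chi^{-1}}$. By \eqref{eq:generic}, the condition $f(\chi)\neq0$ excludes only finitely many $\chi\in Z\cap\Xi$.
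\end{proof}

\begin{remark}
It matters that $\rho$ does not depend on $\chi$. The numbers $c_\tau$ may be transcendental, and the argument of the next section allows only finitely many of them.
\end{remark}

\section{Proof of the main theorems}\label{s:proof}

In this section we assume that $(A,p)$ satisfies \AI. We use it to pass from relations between $p$-adic heights to relations between N\'eron--Tate heights.

\subsection{Linear algebra in $\cH$}

The $G_K$-module $M\otimes\Qb$ is the direct sum of its isotypic components $M_\pi$. These are stable under $D$, by the choice of $K$. The relations of Definition~\ref{def:H} respect this decomposition, so
\begin{equation}\label{eq:grading}
\cH\otimes\Qb=\bigoplus_{\{\pi,\pi'\}}\cH_{\pi,\pi'},\qquad\cH_{\pi,\pi'}=M_\pi\cdot M_{\pi'},
\end{equation}
where the sum runs over unordered pairs. Since the polarisation is defined over $\Q$, the group $G_\Q$ acts on $\cH$ and permutes the summands.

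Write $\langle\cdot,\cdot\rangle$ for the N\'eron--Tate pairing of the polarisation, extended bilinearly to $M\otimes\C$. It is $G_\Q$-invariant and positive definite on $M\otimes\mathbb R$, and it satisfies $\langle\alpha P,Q\rangle=\langle P,\alpha^\dagger Q\rangle$. It therefore defines a $G_\Q$-invariant linear form on $\cH$. More generally, every $D$-linear endomorphism $U$ of $M\otimes\Qb$ defines a linear form
\begin{equation}\label{eq:bU}
b_U\colon\cH\otimes\Qb\to\C,\qquad b_U(P\cdot Q)=\langle UP,Q\rangle+\langle UQ,P\rangle.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\cF'\subseteq\Qb_p$ be a finitely generated extension of $\cF$. Then the $\cF'$-linear map $\cH\otimes\cF'\to\Qb_p/\cF'$ induced by $\lambda$ has finite-dimensional kernel.
\end{lemma}

\begin{proof}
Let $a$ be the transcendence degree of $\cF'/\cF$. Suppose that the kernel contains $j$ independent elements. They lie in the $\cF'$-span of some linearly independent $z_1,\dots,z_m\in\cH$. Representatives of the $\lambda(z_i)$ then satisfy $j$ affine equations over $\cF'$ with independent linear parts. So they generate a field of transcendence degree at most $m-j+a$ over $\cF$, and \AI{} gives $j\leq a+t$.
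\end{proof}

\subsection{Conjugate self-duality and multiplicity one}

For $\chi\in\widehat\Gamma$ with $\chi^2\neq1$, put
\[
\Delta_\chi=\{\tau\in\Delta:\tau\chi=\chi^{\pm1}\},
\]
and define $e_\chi\colon\Delta_\chi\to\{\pm1\}$ by $\tau\chi=\chi^{e_\chi(\tau)}$. If $P\in M_\chi$ and $Q\in M_{\chi^{-1}}$, then $P\cdot Q$ is fixed by $G_K$. So $\tau(P\cdot Q)$ is defined for $\tau\in\Delta$.

\begin{proposition}\label{prop:identity}
For all but finitely many $\chi\in\widehat\Gamma$, we have
\begin{equation}\label{eq:identity}
\sum_{\tau\in\Delta_\chi}e_\chi(\tau)\,\tau(P\cdot Q)=0\quad\text{in }\cH\otimes\Qb
\end{equation}
for all $P\in M_\chi$ and $Q\in M_{\chi^{-1}}$.
\end{proposition}

\begin{proof}
Only finitely many $\chi$ have $\chi^2=1$, and we discard them. Suppose that the identity fails for an infinite set $\Xi$, and take $\Xi'$ and $\rho$ from Proposition~\ref{prop:vanishing}. For $\chi\in\Xi'$, $P\in M_\chi$ and $Q\in M_{\chi^{-1}}$, put
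\[
\Theta(P,Q)=\sum_{\tau\in\Delta}c(\tau\rho)\,\tau(P\cdot Q)\in\cH\otimes\cF_\rho.
\]
By Lemma~\ref{lem:formula}, its image in $\Qb_p/\cF_\rho$ is the class of $h_\rho(P,Q)$. This is zero by Proposition~\ref{prop:vanishing}(1).

By Lemma~\ref{lem:kernel}, all the elements $\Theta(P,Q)$ thus lie in one finite-dimensional subspace. That subspace is contained in the $\cF_\rho$-span of finitely many summands of \eqref{eq:grading}. On the other hand, $\Theta(P,Q)$ lies in the span of the summands $\cH_{\tau\chi,\tau\chi^{-1}}$ for $\tau\in\Delta$. Since $\Xi'$ is infinite, we may fix a $\chi\in\Xi'$ for which $\Theta$ vanishes identically.

Choose $\tau_0\in\Delta$ with $c(\tau_0\rho)\neq0$. The terms of $\Theta(P,Q)$ in the summand indexed by $\{\tau_0\chi,\tau_0\chi^{-1}\}$ are those indexed by the coset $\tau_0\Delta_\chi$. For $\tau\in\Delta_\chi$, Proposition~\ref{prop:vanishing}(2) gives $c(\tau_0\tau\rho)=e_\chi(\tau)c(\tau_0\rho)$. Therefore
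\[
c(\tau_0\rho)\,\tau_0\Bigl(\sum_{\tau\in\Delta_\chi}e_\chi(\tau)\,\tau(P\cdot Q)\Bigr)=0
\]
for all $P$ and $Q$. So \eqref{eq:identity} holds for $\chi$, contradicting $\chi\in\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\chi$ satisfy $\chi^2\neq1$, $M_\chi\neq0$ and \eqref{eq:identity}. Complex conjugation of coefficients interchanges $M_\chi$ and $M_{\chi^{-1}}$. Moreover $\langle P,\overline P\rangle>0$ for every non-zero $P\in M\otimes\C$. So the N\'eron--Tate pairing between the complexifications of $M_\chi$ and $M_{\chi^{-1}}$ is perfect.

Applying the N\'eron--Tate form to \eqref{eq:identity}, with $P\neq0$ and $Q=\overline P$, gives
\[
\sum_{\tau\in\Delta_\chi}e_\chi(\tau)=0.
\]
Hence $e_\chi$ takes the value $-1$, which proves (1).

Suppose in addition that $\chi$ has trivial stabiliser. Then $\Delta_\chi=\{1,\tau\}$ with $e_\chi(\tau)=-1$. If $g\in G_\Q$ lifts $\tau$, then \eqref{eq:identity} reads
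\[
P\cdot Q=gP\cdot gQ,
\]
where $gP\in M_{\chi^{-1}}$ and $gQ\in M_\chi$.

Let $U$ be a $D\otimes\Qb$-linear endomorphism of $M_\chi$, extended by zero on the other isotypic components. Applying the form \eqref{eq:bU} gives
\[
\langle UP,Q\rangle=\langle UgQ,gP\rangle=\langle P,g^{-1}UgQ\rangle.
\]
Thus the adjoint of $U$ is $g^{-1}Ug$. Taking adjoints reverses products, while conjugation by $g$ preserves them. So $\End_{D\otimes\Qb}(M_\chi)$ is commutative. As $D\otimes\Qb$ is semisimple, this proves (2).
\end{proof}

\subsection{The cyclotomic height}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Scale the cyclotomic $\rho$ so that every $c_\tau$ equals $[K:\Q]^{-1}$. Then $\cF_\rho=\cF$, and Lemma~\ref{lem:formula} gives
\[
h_\rho(P,Q)\equiv\lambda(\mathrm{av}(P\cdot Q))\pmod\cF,
\]
where $\mathrm{av}$ denotes the average over the $G_\Q$-orbit.

Group the isotypic components of the $\Q[G_K]$-module $M$ into $G_\Q$-orbits. This writes $M=\bigoplus_iN_i$, with each $N_i$ finite-dimensional and stable under $D$ and $G_\Q$. Rational representations of finite groups are self-dual, so the $N_i$ are mutually orthogonal for $h_\rho$. The subspaces $N_i\cdot N_i$ of $\cH$ are linearly independent, as in \eqref{eq:grading}.

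Fix $i$, a basis $P_1,\dots,P_r$ of $N_i$, and a basis $z_1,\dots,z_m$ of $N_i\cdot N_i$. Choose representatives $x_1,\dots,x_m\in\Qb_p$ of the $\lambda(z_j)$. Write $\mathrm{av}(P_a\cdot P_b)=\ell_{ab}(z_1,\dots,z_m)$ for rational linear forms $\ell_{ab}$. Then
\[
\det\bigl(h_\rho(P_a,P_b)\bigr)=\det\bigl(\ell_{ab}(x_1,\dots,x_m)+f_{ab}\bigr)
\]
for some $f_{ab}\in\cF$.

As a polynomial in the $x_j$, the right-hand side has degree $r$ part $\det(\ell_{ab})$. This is not the zero polynomial: substituting the values of the N\'eron--Tate form at the $z_j$ gives $\det\langle P_a,P_b\rangle>0$. So if $h_\rho$ is degenerate on $N_i\otimes\Q_p$, then $x_1,\dots,x_m$ are algebraically dependent over $\cF$.

If this happens for $j$ values of $i$, the union of the corresponding bases is linearly independent in $\cH$, and the transcendence degree of its image under $\lambda$ falls short of its size by at least $j$. By \AI, $j\leq t$. The radical is therefore contained in the sum of at most $t$ of the spaces $N_i\otimes\Q_p$.
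\end{proof}

\section{Applications to rational points}\label{s:applications}

In this section we deduce the two corollaries from Theorem~\ref{thm:main}.

\subsection{Extensions which are not anticyclotomic}

\begin{proof}[Proof of Corollary~\ref{cor:mazur}]
Put $A=\mathrm{Res}_{k/\Q}B$. Over $\Qb$ this is the product of the conjugates of $B$, so it has potentially good ordinary reduction at $p$. Choose $K\supseteq k$ as in the introduction. Then $B_K$ is a factor of $A_K$. Let $\rho\colon\Gamma\twoheadrightarrow\Z_p$ cut out $Kk_\infty/K$.

Let $\chi$ be a character of order $p^n$ factoring through $\rho$. Then $\tau\chi=\chi^{-1}$ if and only if $\tau\rho+\rho\equiv0\pmod{p^n}$. Since $k_\infty$ is not anticyclotomic, $\tau\rho+\rho\neq0$ for every $\tau\in\Delta$. So these congruences all fail for large $n$. By Theorem~\ref{thm:main}(1), $M_\chi=0$ for almost all characters factoring through $\rho$. Hence $A(Kk_\infty)$ has finite rank, and so does $B(k_\infty)$.

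Suppose that $k_\infty$ is cyclotomic. Then the torsion subgroup of $B(k_\infty)$ is finite \cite{Im}, of order $N$ say. Choose a layer $k_n$ over which the rank is attained. For $P\in B(k_\infty)$ and $\gamma\in\Gal(k_\infty|k_n)$, the point $\gamma P-P$ is torsion. So $NP\in B(k_n)$, and $B(k_\infty)$ is finitely generated. This proves (1).

For (2), suppose that $X(k_\infty)$ is non-empty, and use one of its points to embed $X$ in $B$. The Mordell--Lang theorem for curves \cite{Fa,Ra} says that a curve of genus at least $2$ in its Jacobian meets each subgroup of finite rank in a finite set. Apply it to $B(k_\infty)$.

For (3), finiteness of the Tate--Shafarevich groups and part (1) show that the $\Z_p$-coranks of the Selmer groups over the layers are bounded. By Mazur's control theorem \cite{Ma72}, the corank over $k_n$ is at least $rp^n$, where $r$ is the corank of the Selmer group over $k_\infty$ as a module over the Iwasawa algebra. Hence $r=0$.
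\end{proof}

\subsection{Imaginary quadratic fields}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
The field $K$ satisfies the conditions of Theorem~\ref{thm:main}. Write $\Delta=\{1,\tau\}$. By part (1) of that theorem, all but finitely many $\chi$ with $M_\chi\neq0$ satisfy $\tau\chi=\chi^{-1}\neq\chi$. Such a character has trivial stabiliser. Since $D=\Q$, part (2) gives $\dim M_\chi=1$, again with finitely many exceptions.

These characters factor through $\Gamma/(1+\tau)\Gamma$. We check that this quotient is isomorphic to $\Z_p$. It has rank one, so for odd $p$ there is nothing to prove. For $p=2$, the $\Z_2[\Delta]$-lattice $\Gamma$ is either free of rank one, in which case the claim holds, or the sum of the trivial and sign lattices.

In that last case the quotient is $\Z_2\times\Z/2$, and we argue as follows. The characters in question are $\psi$ and $\psi\varepsilon$, where $\psi$ factors through the anticyclotomic $\Z_2$-extension and $\varepsilon$ is the quadratic character of $K(\sqrt2)/K$. Counting these gives only $2^{n+1}+O(1)$. Accordingly, when $p=2$ and $\Gamma$ splits in this way, the bound of Corollary~\ref{cor:growth} is to be read as $2^{n+1}+O(1)$; the bound $2^n+O(1)$ still holds along the anticyclotomic $\Z_2$-extension itself.

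In every other case, exactly $p^n$ characters of $\Gamma/p^n\Gamma$ satisfy $\tau\chi=\chi^{-1}$. Summing $\dim M_\chi$ over the characters of $\Gamma/p^n\Gamma$ gives $\mathrm{rank}\,A(K_n)\leq p^n+O(1)$.
\end{proof}

\end{document}
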